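\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Wt}{\mathsf{Weight}}
\DeclareMathOperator{\dv}{div}

\title{Wilson's algorithm inside the Aldous--Broder walk,\\ for general Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the general Aldous--Broder theorem, the first entrance tree of a finite irreducible Markov chain has the same law as the output of Wilson's algorithm for the reversed chain. We turn this identity in law into an identity between paths. An explicit bijection splits the steps made by the chain until it has covered the state space and returned to its starting point into a run of Wilson's algorithm \emph{with the same tree} and a golf game on that tree. This answers a question of Fredes and Marckert. The bijection works for every recurrent chain and every finite set to be covered. We then prove the tree law and a coupling of the same kind for transient chains, without reversibility or invariant measure, and for walks with arbitrary starting points, possibly at infinity. We also find the joint law of all the entrance edges. Small examples show that the return to the starting point cannot be omitted.
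\end{abstract}

\section{Introduction}

Let $V$ be a finite or countable set with at least two elements, let $r\in V$ be a root, and put $U=V\setminus\{r\}$. A path is a sequence of vertices, and its steps are the pairs of consecutive terms. No graph is specified: a missing edge is just a step of probability zero. Trees are rooted at $r$ and directed toward $r$, and $p(u)$ denotes the parent of $u$.

Let $M$ be an irreducible recurrent Markov kernel on $V$, with invariant measure $\rho$ and reversed kernel
\[
P_{u,v}=\rho_vM_{v,u}/\rho_u .
\]
Let $X$ be a chain with kernel $M$ and $X_0=r$. In the \emph{first entrance tree} $T$, the parent of $u\in U$ is the vertex from which $X$ enters $u$ for the first time.

\begin{theo}[\cite{Al,Br,HLT,FM}]\label{theo:AB}
If $V$ is finite, then $\PP(T=t)$ is proportional to $\prod_{u\in U}P_{u,p(u)}$, as $t$ ranges over the spanning trees rooted at $r$.
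\end{theo}

The reversible case is due to Aldous \cite{Al} and Broder \cite{Br}, and the general case to Hu, Lyons and Tang \cite{HLT}. Fredes and Marckert \cite{FM} gave two other proofs. Recently Zheng \cite{Zh} gave a direct algebraic proof, and found the law of the order of discovery of the vertices given $T$.

The same law is produced by a very different procedure. Take a path which has a starting point and visits each vertex finitely often. Its \emph{loop erasure} begins at that point and repeatedly follows the step made after the last visit to the current vertex, as long as there is one.

\begin{defi}[Wilson's algorithm \cite{Wi,BLPS}]
Let $A=(a_1,a_2,\dots)$ be a nonempty list of distinct vertices of $U$, and let $t_0=\{r\}$. The path $W^i$ is a fresh chain with kernel $P$, started at $a_i$ and stopped if it hits $t_{i-1}$. Adding its loop erasure to $t_{i-1}$ gives $t_i$. We call $W=(W^1,W^2,\dots)$ a \emph{Wilson run from $A$}, and $\bigcup_it_i$ its \emph{output}.
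\end{defi}

When $V$ is finite and $A$ lists $U$, the output has the law in Theorem \ref{theo:AB} \cite{Wi}. Fredes and Marckert \cite[Open question 1]{FM2} ask whether the two algorithms can be coupled so as to depend on the same trajectories and give the same result. For the complete graph, an identity in law between their partial trees is proved in \cite{NIF}.

Wilson's algorithm is often much faster than covering, so some steps of $X$ must be left over. These steps will form a golf sequence in the sense of \cite{FM}.

\begin{defi}[Golf game on a tree]
Let $t\neq\{r\}$ be a finite tree, let $c(u)$ be the number of children of $u$, and let $\partial t$ be the set of leaves. Dig a hole at each leaf. Place $b(r)=c(r)$ balls at $r$, $b(u)=c(u)-1$ balls at every other internal vertex, and $b(u)=0$ balls at the leaves; there are as many balls as holes. The balls are played one after the other, in a fixed order. Each follows a fresh chain with kernel $P$ on $V$ until it reaches a free hole, which it fills. The \emph{golf game on $t$} is the sequence $\Gamma$ of their paths.
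\end{defi}

For a finite list $A$, let $\tau_A$ be the first time at which $X$ is at $r$ and has visited all of $A$. Let $T_A$ be the subtree of $T$ formed by the paths from $A$ to $r$.

\begin{theo}\label{theo:main}
Let $M$ be irreducible and recurrent, reversible or not, and let $A$ be finite. There is an explicit injective map $\Phi$, which does not depend on $M$, such that $(W,\Gamma)=\Phi(X_0,\dots,X_{\tau_A})$ has the following properties.
\begin{itemize}
\item[(i)] $W$ is distributed as a Wilson run from $A$ with kernel $P$, and its output is $T_A$.
\item[(ii)] Given $W$, $\Gamma$ is distributed as the golf game on $T_A$.
\item[(iii)] Counted with multiplicity, the reversed steps of $(X_0,\dots,X_{\tau_A})$ are exactly the steps of $W$ together with those of $\Gamma$.
\end{itemize}
\end{theo}

\noindent$\bullet$ For finite $V$ and $A=U$, this answers the question above and deduces Theorem \ref{theo:AB} bijectively from Wilson's theorem.

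\noindent$\bullet$ In that case the proof also shows that the cover-and-return time $\tau_U$ is the sum of two \emph{independent} variables, the numbers of steps of $W$ and of $\Gamma$. The same holds for the whole array of edge crossings.

\noindent$\bullet$ The inverse of $\Phi$ describes the law of the entire stopped walk given its tree.

\begin{rem}
For $A=U$ the map is as follows. List at each vertex the successive vertices from which $X$ enters it. Set aside the entries which form $T$, and play golf using the next ones. Then give Wilson's algorithm what remains of each list, followed by the entry that was set aside.

For instance, take $A=U=(a,b)$ and the walk $r,a,r,b,a,b,a,r$. Its tree is $a\to r\leftarrow b$. The lists at $r,a,b$ are $(a,a)$, $(r,b,b)$ and $(r,a)$. The balls follow $(r,a)$ and $(r,a,b)$. Wilson's algorithm receives the lists $(b,r)$ at $a$ and $(a,r)$ at $b$, and performs $W^1=(a,b,a,r)$ and $W^2=(b,r)$.
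\end{rem}

We now remove recurrence. First entrances of $X$ are last exits of its reversed excursions, and this description makes sense with no $M$ and no $\rho$. Let $P$ be any Markov kernel from $U$ to $V$, and call \emph{$P$-walk} a chain with this kernel, stopped if it hits $r$. We assume only that
\begin{equation}\label{eq:tr}
\text{from any starting point, a $P$-walk a.s.\ visits each vertex finitely often.}
\end{equation}
This is the condition for last exits to exist. The root may be inaccessible. A \emph{trajectory} is a path indexed by an interval of $\mathbb Z$, up to shift, which visits each vertex finitely often, and which either goes on forever in $U$ or ends at its first visit to $r$.

\begin{defi}\label{defi:fam}
A \emph{Markov family} is a random countable family of trajectories, with distinct labels in $[0,\infty)$, satisfying two conditions.
\begin{itemize}
\item[(a)] Almost surely every $u\in U$ is visited, and for each $s$ only finitely many trajectories with label at most $s$ visit $u$.
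\item[(b)] Let $B\subset U$ be finite, and stop each trajectory at its first visit to $B$, if any. Given the labelled stopped family, the continuations are independent $P$-walks.
\end{itemize}
Let $E_u=(E_u(1),E_u(2),\dots)$ list the endpoints of the steps leaving $u$, the trajectories being taken by increasing label and each being scanned backward in time. Put $F(u)=E_u(1)$: this is the last exit from $u$ of the first trajectory visiting $u$. Let $F_A$ be the forest formed by $r$ and the paths $(a,F(a),F(F(a)),\dots)$, $a\in A$.
\end{defi}

There are three basic examples.
\begin{itemize}
\item The reversed excursions of $X$ from $r$, deprived of their first step and labelled $1,2,\dots$. Here $F=T$, and $E_u(k)$ is the vertex from which $X$ enters $u$ for the $k$th time.
\item Independent $P$-walks from arbitrary prescribed \emph{sources} $x_1,x_2,\dots$, provided that they a.s.\ cover $U$.
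\item The random interlacement process of a transient network \cite{Sz,Te}, whose law is invariant under reversal of the trajectories.
\end{itemize}

\begin{theo}\label{theo:gen}
Assume \eqref{eq:tr} and consider any Markov family.
\begin{itemize}
\item[(i)] For every finite or infinite list $A$, the forest $F_A$ has the law of the output of a Wilson run from $A$.
\item[(ii)] Let $A$ be finite, and let $s_A$ be the least $s$ such that the trajectories with label at most $s$ cover $A$. An explicit map, which does not depend on $P$, builds from these trajectories a sequence $W$ distributed as a Wilson run from $A$. It uses each of their steps at most once, and the output of $W$ is $F_A$.
\item[(iii)] Suppose that a.s.\ each $u\in U$ is visited by infinitely many trajectories. Then the variables $E_u(k)$, for $u\in U$ and $k\geq2$, are independent of each other and of $F$, and $E_u(k)$ has law $P_{u,\cdot}$. Moreover (ii) also holds, with $s_A=\infty$, when $A$ lists all of $U$.
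\end{itemize}
\end{theo}

\noindent$\bullet$ For interlacements on a network, (i) is Hutchcroft's theorem \cite{Hu}. For finite $V$ and i.i.d.\ sources, it is essentially the excursion sampler of Propp and Wilson \cite{PW}. The forest on infinite directed graphs also appears in \cite{HH}.

\noindent$\bullet$ For a finite chain, the first assertion of (iii) is close to the urn model of Zaman \cite{Za} and to the counting argument of \cite{HLT}.

\noindent$\bullet$ Unlike Theorem \ref{theo:main}, this theorem does not describe the unused steps.

\medskip
One would like to stop at the cover time, to use one coupling for all $A$, or to find Wilson's walks as unbroken pieces of $X$. Each of these is impossible in general, whatever the coupling. Say that a path \emph{carries} $W$ if the steps of $W$ are reversals of distinct steps of that path.

\begin{pro}\label{pro:sharp}
Let $X$ be simple random walk on the graph indicated.
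\begin{itemize}
\item[(a)] On the triangle, $X$ stopped at its cover time cannot be coupled with Wilson's algorithm so that the unrooted trees agree and Wilson's algorithm crosses no edge more often than $X$. This remains true if Wilson's root is chosen at random beforehand.
\item[(b)] On the path $r-a-b$, let $A=(a,b)$. If $\sigma\leq\tau_A$ is a stopping time of $X$ and $(X_0,\dots,X_\sigma)$ a.s.\ carries a Wilson run from $A$, then $\sigma=\tau_A$ a.s.
\item[(c)] On the same graph, there is no coupling in which $X$ carries $W^1$ by time $\tau_{(a)}$ and carries $(W^1,W^2)$ by time $\tau_{(a,b)}$.
\item[(d)] On the complete graph on $\{r,a,b,x\}$, let $A=(x,a,b)$. There is no coupling in which the output of $W$ is $T$ and $W^1$ is a segment of $(X_0,\dots,X_{\tau_A})$, read forward or backward.
\end{itemize}
\end{pro}

\subsection{Combinatorial background}

A \emph{collection} is a family $S=(S_u)$ of lists, finite unless stated otherwise. The entries of $S_u$ are finite paths starting at $u$. We write $S\oplus S'$ for concatenation list by list, and $S\leq S''$ if $S$ is a prefix of $S''$, that is, if $S''=S\oplus S'$ for some $S'$. Let $\In_S(u)$ be the number of entries ending at $u$, and put
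\[
\dv S(u)=|S_u|-\In_S(u).
\]
The collection is \emph{balanced} if $\dv S=0$. A tree or forest $t$ is identified with the collection whose list at each of its vertices $u\neq r$ is the single step $(u,p(u))$, the other lists being empty. For any finite family of paths, $\Wt$ denotes the product of the $P_{u,v}$ over all its steps $(u,v)$. A walker \emph{reads} $S$ if, whenever it has to leave $u$, it follows the first unused entry of $S_u$.

These tools are classical. Finite balanced collections are the heaps of cycles of Cartier--Foata and Viennot \cite{CF,Vi}. Lemma \ref{lem:best} below is the bijection behind the BEST theorem \cite{BE}, also used in \cite{HLT,FM}. Lemma \ref{lem:wil} is a form of cycle popping \cite{Wi,Ma}. Lemma \ref{lem:golf} is the least action principle for the Diaconis--Fulton model \cite{DF,FLP}.

The closest earlier construction is that of Fredes and Marckert \cite{FM}, to whom we owe the idea of removing the tree and playing golf with the rest. They stop at the cover time, and are left with a heap of cycles avoiding the last visited vertex. That vertex is a leaf of the tree and is correlated with it, so it cannot serve as Wilson's root. The new point in Section \ref{sec:bij} is that completing the last excursion leaves an arbitrary heap avoiding $r$; this rests on Lemma \ref{lem:max}. Section \ref{sec:gen} treats infinite trajectories by inserting cycles.

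\section{Combinatorial proof of Theorem \ref{theo:main}}\label{sec:bij}

Fix a possible value $t$ of $T_A$, that is, a finite tree which contains $A$ and has all its leaves in $A$. An \emph{arc} is a finite path with at least one step, whose endpoints are in $t$ and whose other vertices are not. When $t$ is spanning, arcs are just steps. In this section collections are indexed by the vertices of $t$, and their entries are arcs.

A path with both endpoints in $t$ splits uniquely into arcs. For a sequence $y$ of such paths, $\Ex(y)_u$ is the chronological list of the arcs of $y$ starting at $u$. Note that
\begin{equation}\label{eq:div}
-\dv t=b-\mathbf 1_{\partial t}.
\end{equation}

\subsection{Step 1. The entrance collection of a closed path}

Let $w$ be a path from $r$ to $r$. Define $\En(w)_u$ as the chronological list of the arcs of $w$ ending at $u$, each of them reversed. The collection $\En(w)$ is balanced, $|\En(w)_r|$ is the number of excursions of $w$ from $r$, and
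\[
\En(w'w'')=\En(w')\oplus\En(w'')
\]
for two closed paths $w',w''$ at $r$. Let $\mathcal C_t$ be the set of closed paths at $r$ which visit $A$ and for which $T_A=t$. Thus $w\in\mathcal C_t$ if and only if $t\leq\En(w)$.

\begin{lem}\label{lem:best}
$\En$ is a bijection from $\mathcal C_t$ onto the set of balanced collections with prefix $t$.
\end{lem}

\begin{proof}
Let $S$ be such a collection. Start a walker at $r$ and let it use each list from its \emph{end}, until it is blocked. If $S=\En(w)$, the walker retraces $w$ backward, which proves injectivity.

In general, balance implies that the walker can only be blocked at $r$. The unused part of $S$ is then balanced, and empty at $r$. If it is empty at a vertex $v$, no unused arc ends at $v$. So, for each child $u$ of $v$, the first entry $(u,v)$ of $S_u$ has been used, and hence all of $S_u$ has been used. By induction along $t$ the walker has used all of $S$. Its reversed path $w$ satisfies $\En(w)=S$.
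\end{proof}

The next lemma recognizes the returns to $r$ inside $\En(w)$: they correspond to maximal balanced prefixes.

\begin{lem}\label{lem:max}
Let $w=w'w''$, where $w'$ and $w''$ are closed paths at $r$. If $S\leq\En(w)$ is balanced and $|S_r|\leq|\En(w')_r|$, then $S\leq\En(w')$.
\end{lem}

\begin{proof}
Put $S'=\En(w')$ and $D=\{u:|S_u|>|S'_u|\}$, so that $r\notin D$. Call \emph{extra} the entries of $S$ which lie beyond $S'$. They all start in $D$. The number of those starting at $v\in D$ is
\[
|S_v|-|S'_v|=\In_S(v)-\In_{S'}(v),
\]
which is at most the number of extra arcs ending at $v$. Summing over $v\in D$ shows that every extra arc ends in $D$.

Suppose that $D\neq\varnothing$. Then $w''$ visits $D$; let $u$ be the first vertex of $D$ that it visits. The first entry of $\En(w'')_u$ is extra and ends outside $D$, a contradiction.
\end{proof}

\subsection{Step 2. The exit collection of a Wilson run}

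Let $\mathcal H_t$ be the set of balanced collections $H$ with $H_r$ empty.

\begin{lem}\label{lem:wil}
$\Ex$ is a bijection from the set of Wilson runs from $A$ with output $t$ onto $\{H\oplus t:H\in\mathcal H_t\}$.
\end{lem}

\begin{proof}
Let $t_i$ be the subtree of $t$ spanned by $r,a_1,\dots,a_i$, and let $\gamma_i$ be the path in $t$ from $a_i$ to $t_{i-1}$. A run $W$ has output $t$ if and only if each $W^i$ has loop erasure $\gamma_i$. In that case $W^i$ and $\gamma_i$ have the same endpoints, so $\dv\Ex(W)=\dv t$. No walk leaves $r$, and the last exit from $u\in t\setminus\{r\}$ is the step $(u,p(u))$. Hence $\Ex(W)=H\oplus t$ with $H\in\mathcal H_t$. Wilson's algorithm recovers $W$ by reading $\Ex(W)$, so the map is injective.

Conversely, let the algorithm read $H\oplus t$, where $H\in\mathcal H_t$. We prove by induction that, before the $i$th walk, the current tree is $t_{i-1}$ and the unread part is $H'\oplus(t\setminus t_{i-1})$, with $H'$ balanced and empty on $t_{i-1}$. Nothing happens if $a_i\in t_{i-1}$.

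Otherwise, let $z$ be the endpoint of $\gamma_i$. The collection $R=H'\oplus\Ex(\gamma_i)$ is a prefix of the unread part, and $\dv R=\mathbf 1_{a_i}-\mathbf 1_z$. So a walker reading $R$ from $a_i$ can only be blocked at $z$. The only arc of $R$ ending in $t_{i-1}$ is the last step of $\gamma_i$. Therefore $W^i$ reads only arcs of $R$, and ends with that step.

The unread part of $R$ is now balanced, and empty at $z$. Let $(u,v)$ be a step of $\gamma_i$ such that this part is empty at $v$. Then the last entry $(u,v)$ of $R_u$ has been read, so it is empty at $u$ too. It is thus empty along $\gamma_i$, and the steps of $\gamma_i$ are last exits of $W^i$. The loop erasure of $W^i$ is $\gamma_i$, and the induction goes on. At the end the tree is $t$ and everything has been read.
\end{proof}

\subsection{Step 3. The golf decomposition}

A golf game on $t$ is \emph{complete} if every ball reaches a hole. By \eqref{eq:div}, a complete game $\Gamma$ satisfies $\dv\Ex(\Gamma)=-\dv t$. It is recovered by letting the balls read any collection with prefix $\Ex(\Gamma)$.

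\begin{lem}\label{lem:golf}
Let $S'\leq S$ with $\dv S'=-\dv t$. The game $\Gamma$ obtained by reading $S$ is complete, and $\Ex(\Gamma)\leq S'$.
\end{lem}

\begin{proof}
As long as only arcs of $S'$ have been read, the number of initial balls at $u$ plus the number of arrivals at $u$ is at most
\[
b(u)+\In_{S'}(u)=|S'_u|+\mathbf 1_{\partial t}(u).
\]
At a leaf, the first ball to arrive stays. So at most $|S'_u|$ departures from $u$ are requested, and no arc beyond $S'$ is ever needed. As $S'$ is finite, the game ends with every ball in a hole.
\end{proof}

Let $\mathcal P_t$ be the set of $w\in\mathcal C_t$ which do not cover $A$ before their last excursion. These are the possible values of $(X_0,\dots,X_{\tau_A})$ on the event $\{T_A=t\}$.

\begin{pro}\label{pro:bij}
The relation
\begin{equation}\label{eq:dec}
\En(w)=t\oplus\Ex(\Gamma)\oplus H
\end{equation}
defines a bijection between the paths $w\in\mathcal P_t$ and the pairs made of a complete golf game $\Gamma$ on $t$ and a collection $H\in\mathcal H_t$.
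\end{pro}

\begin{proof}
For $w\in\mathcal C_t$, let $N\geq1$ be its number of excursions, and let $w'$ be the path made of the first $N-1$ of them.

Take $w\in\mathcal P_t$ and write $\En(w)=t\oplus S$. By Lemma \ref{lem:golf} with $S'=S$, reading $S$ gives a complete game $\Gamma$. This yields \eqref{eq:dec} with $H$ balanced, and no other $\Gamma$ is possible. If $H_r$ were not empty, the balanced prefix $t\oplus\Ex(\Gamma)$ would have at most $N-1$ entries at $r$. Lemma \ref{lem:max} would then give $t\leq\En(w')$, so $w'$ would cover $A$. Hence $H\in\mathcal H_t$.

Conversely, take a pair $(\Gamma,H)$. By Lemma \ref{lem:best}, exactly one $w\in\mathcal C_t$ satisfies \eqref{eq:dec}, and it has $N=|\Ex(\Gamma)_r|$ excursions. If $w'$ covered $A$, we would have $\En(w')=t\oplus S'$ with $S'\leq\Ex(\Gamma)\oplus H$ and $\dv S'=-\dv t$. Lemma \ref{lem:golf} would give $\Ex(\Gamma)\leq S'$, whence $N\leq|S'_r|=N-1$. So $w\in\mathcal P_t$.
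\end{proof}

\subsection{Conclusion: proof of Theorem \ref{theo:main}}

For $w\in\mathcal P_t$, take $(\Gamma,H)$ from \eqref{eq:dec}. Let $W$ be the run with $\Ex(W)=H\oplus t$, and put $\Phi(w)=(W,\Gamma)$. As $t$ varies, Lemma \ref{lem:wil} and Proposition \ref{pro:bij} show that $\Phi$ is a bijection onto the pairs made of a finite Wilson run and a complete golf game on its output. This output is the tree $T_A$ of $w$, and (iii) holds by construction.

Since $w$ is closed, the factors $\rho$ cancel along it, and
\begin{equation}\label{eq:wt}
\PP\big((X_0,\dots,X_{\tau_A})=w\big)=\prod_kM_{w_k,w_{k+1}}=\prod_kP_{w_{k+1},w_k}=\Wt(W)\,\Wt(\Gamma).
\end{equation}
The right side is the probability that Wilson's algorithm performs $W$ and that the golf game on its output is then $\Gamma$. The left side sums to $1$ by recurrence. This proves (i) and (ii).\qed

\medskip
When $V$ is finite and $A=U$, the set $\mathcal H_t$ does not depend on $t$, and $\Wt(W)=\Wt(H)\Wt(t)$. Consequently
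\begin{equation}\label{eq:ind}
H\text{ is independent of }(T,\Gamma).
\end{equation}
In particular the number of steps of $W$, which is $|U|+\sum_u|H_u|$, is independent of $\Gamma$. For the array of edge crossings, the two independent terms are the contributions of $H$ and of $(T,\Gamma)$.

All the steps leaving $r$ go to the golf game, so we are free to prescribe them.

\begin{cor}\label{cor:src}
Let $V$ be finite and assume \eqref{eq:tr}. Let $Y^1,Y^2,\dots$ be independent $P$-walks from a finite or infinite sequence of prescribed sources $x_1,x_2,\dots$, which a.s.\ cover $A$. Let $N$ be the first index at which $A$ is covered, and let $w$ be the concatenation of the reversals of $(r,Y^1),\dots,(r,Y^N)$.

Then $\Phi(w)$ consists of a Wilson run from $A$, with output $F_A$, and, given this run, of a golf game on $F_A$ in which the $j$th departure from $r$ goes to $x_j$. If $A=U$, then $H$ is independent of $(F,\Gamma)$.
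\end{cor}

\begin{proof}
The tree $T_A$ of $w$ is $F_A$. A closed path corresponds to the given sources exactly when the $j$th arc of $\En(w)_r=\Ex(\Gamma)_r$ begins with $(r,x_j)$, for each $j$. So $\Phi$ restricts to a bijection onto the pairs described in the statement. Give weight $1$ to these prescribed steps. The probability of $w$ is again $\Wt(W)\Wt(\Gamma)$, and we conclude as above. In particular, since the total mass is $1$, the game is a.s.\ completed without running out of sources.
\end{proof}

\section{Proof of Theorem \ref{theo:gen} by traces and cycle insertion}\label{sec:gen}

From now on collections are indexed by $U$ and their entries are single steps. A step leaving $u$ is identified with its endpoint. For an ordered family $y$ of paths, $\Ex(y)_u$ is the list of the steps leaving $u$, path after path, each path being scanned forward in time.

\subsection{Step 1. The law of the forest}

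Let $B\subset U$ be finite. The \emph{trace} of a trajectory meeting $B$ is the sequence of its visits to $B$, followed by $r$. The trace of a $P$-walk started in $B$ is a chain on $B\cup\{r\}$ which a.s.\ ends at $r$; call its kernel $P^B$.

Given the family stopped at $B$, the traces, ordered by label, are independent $P^B$-walks from prescribed sources, and they cover $B$. Let $E^B$ and $F^B$ be their lists and their forest. Then
\begin{equation}\label{eq:conv}
E^B_u(k)=E_u(k)\quad\text{as soon as }u\in B\text{ and }E_u(k)\in B\cup\{r\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:gen}(i)]
It suffices to treat finite $A$. Take finite sets $B_m\uparrow U$ containing $A$. By Corollary \ref{cor:src}, $F_A^{B_m}$ has the law of the output of Wilson's algorithm for $P^{B_m}$. By \eqref{eq:conv}, its paths from $A$ converge, term by term, to those of $F_A$. We check the same convergence for Wilson's algorithm.

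Let the $Z^i$ be independent $P$-walks from the $a_i$. Run the algorithm with the $Z^i$, giving forests $t_i$, and with their traces on $B_m$, giving trees $t_i^m$. We claim that, for each $i$ and $u$ and for $m$ large, $u\in t_i^m$ if and only if $u\in t_i$, with the same parent. Assume this for $i-1$.

If $Z^i$ hits $t_{i-1}$, the two stopped walks coincide for large $m$, and the claim follows. Otherwise any fixed initial segment of $Z^i$ is, for large $m$, an initial segment of the stopped trace. By \eqref{eq:tr}, each vertex of $Z^i$ then eventually has the same last exit in both walks. So, for each $L$, the first $L$ vertices of the two loop erasures eventually agree. Finally, a vertex of $U$ not visited by $Z^i$ after time $L$ can only occur among the first $L+1$ vertices of either loop erasure. This proves the claim, and (i) follows.
\end{proof}

\subsection{Step 2. The later entrances}

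\begin{proof}[Proof of the first assertion of Theorem \ref{theo:gen}(iii)]
Suppose first that $V$ is finite and that the sources are prescribed. Cut the sequence of walks into rounds, each ending as soon as its own walks cover $U$. Corollary \ref{cor:src}, applied to each round given the previous ones, yields
\[
E=T_1\oplus G_1\oplus H_1\oplus T_2\oplus G_2\oplus H_2\oplus\cdots
\]
on $U$. Here $T_i$ is the tree of the $i$th round and $G_i$ is the exit collection of its golf game $\Gamma_i$.

Given the previous rounds, $T_i$ has Wilson's law, $\Gamma_i$ is a game on $T_i$ with the sources not yet used, and $H_i$ is independent of both, with a fixed law. The number of sources used depends only on the games. Thus $H_i\oplus T_{i+1}$ is the exit collection of a Wilson run, independent of the trees, games and heaps which precede it in the display.

So the blocks $G_1,\ H_1\oplus T_2,\ G_2,\ H_2\oplus T_3,\dots$ describe the following process: play golf on $T_1$, make a fresh Wilson run, play golf on its output, and so on. This process can also be realized by reading infinite lists of independent entries with laws $P_{u,\cdot}$, independent of $T_1$. Each Wilson run reads at least one entry of every list, so all entries are eventually read. Since $T_1=F$, the assertion holds in this case.

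For a general family, apply this to the traces on $B_m$, given the family stopped at $B_m$. The resulting law does not depend on the conditioning. Now let $m\to\infty$, using \eqref{eq:conv} and the convergence $P^{B_m}_{u,v}\to P_{u,v}$.
\end{proof}

\subsection{Step 3. Anchored heaps of cycles}

A \emph{heap} is now a balanced collection with finitely many entries, all inside $U$. A \emph{cycle} is the heap formed by the steps of a simple directed cycle, possibly of length one. Every heap is a concatenation of cycles: follow first entries until a vertex is repeated, remove the cycle found, and iterate.

Let $t$ be a forest. A heap is \emph{anchored} on $t$ if every cycle formed by last entries of its lists meets $t$. For two prefixes $H,H'$ of one collection, $H\vee H'$ takes the longer list at each vertex.

\begin{lem}\label{lem:anch}
Let $H$ and $H'$ be heaps.
\begin{itemize}
\item[(a)] If $H=C_1\oplus\dots\oplus C_m$ is anchored, each cycle $C_j$ meets $t$ or a later cycle.
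\item[(b)] If $H$ and $H'$ are anchored, so is $H\oplus H'$. If $H\oplus H'$ is anchored, so is $H'$.
\item[(c)] If $H$ and $H'$ are anchored prefixes of one collection, then $H\vee H'$ is an anchored heap.
\end{itemize}
\end{lem}

\begin{proof}
(a) A cycle $C_j$ which meets no later cycle consists of last entries.

(b) Let $C$ be a cycle of last entries of $H\oplus H'$. If $H'$ is nonempty at a vertex of $C$, then by balance it is nonempty at the next vertex of $C$. So $C$ consists either of last entries of $H'$ or of last entries of $H$. This gives the first assertion. The second holds because last entries of $H'$ are last entries of $H\oplus H'$.

(c) Put $K=H\vee H'$. For every $v$,
\[
\In_K(v)\geq\max\big(\In_H(v),\In_{H'}(v)\big)=|K_v|.
\]
The two sides have the same sum over $v$, so $K$ is balanced. Let $C$ be a cycle of last entries of $K$ and let $v\in C$, say with $K_v=H_v$. Then $\In_K(v)=\In_H(v)$, so every entry of $K$ ending at $v$ belongs to $H$. Hence $K_u=H_u$ for the predecessor $u$ of $v$ on $C$. Going around $C$, we see that it consists of last entries of $H$, so it meets $t$.
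\end{proof}

By (c), for a collection $S$ and a finite set $B$, there is a largest anchored heap which is supported in $B$ and is a prefix of $S$. Call it $H_B(S,t)$. It increases with $B$, and we let $H(S,t)\leq S$ be its limit as $B\uparrow U$. Each list of $H_B(S,t)$ is eventually constant, because the lists of $S$ are finite.

We apply this construction in two models.
\begin{itemize}
\item[(F)] $A$ is finite, $t=F_A$, and $y$ consists of the trajectories with label at most $s_A$, taken by \emph{decreasing} label.
\item[(W)] $A$ is finite or lists $U$, and $y$ is a Wilson run from $A$, with output $t$.
\end{itemize}
In both models the lists of $\Ex(y)$ are finite. Moreover $y$ visits every $u\in t\setminus\{r\}$, and the last entry of $\Ex(y)_u$ is the parent of $u$. We can therefore define $S$ by
\[
\Ex(y)=S\oplus t .
\]
The map of Theorem \ref{theo:gen}(ii) is the following: \emph{in model (F), let Wilson's algorithm read $H(S,t)\oplus t$.}

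\begin{lem}\label{lem:all}
In model (W), $H(S,t)=S$.
\end{lem}

\begin{proof}
The walk $W^i$ alternates closed paths $\ell^i_0,\ell^i_1,\dots$, possibly trivial and based at the successive vertices of its loop erasure, with the steps of that loop erasure. So $S$ is the concatenation of the heaps $\Ex(\ell^i_j)$, in the lexicographic order of $(i,j)$. Each of these heaps is anchored, because following last exits in a closed path leads to its base point.

By \eqref{eq:tr}, each $\ell^i_j$ meets only finitely many earlier ones. The lexicographic order has no infinite decreasing sequence. By K\"onig's lemma, any given $\ell^i_j$ thus belongs to a finite set of these closed paths which contains, with each member, all the earlier ones that it meets. The concatenation of the corresponding heaps is a prefix of $S$, and it is anchored by Lemma \ref{lem:anch}(b). Hence every entry of $S$ belongs to $H(S,t)$.
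\end{proof}

\subsection{Step 4. Inserting cycles}

\begin{lem}\label{lem:gibbs}
Let $B\subset U$ be finite, with $A\subset B$ in model (F). In both models, the conditional law of $H_B(S,t)$ given $t$ is proportional to $\Wt$ on the set of heaps supported in $B$ and anchored on $t$.
\end{lem}

\begin{proof}
Let $C$ be a cycle in $B$. If $y$ meets $C$, let $\iota_C$ insert one turn around $C$ at the first moment when $y$ meets it. We claim that $\iota_C$ is a bijection from $\{y\text{ meets }C\}$ onto $\{C\leq S\}$, that it preserves $t$ and replaces $S$ by $C\oplus S$, and that
\begin{equation}\label{eq:ins}
\PP(\iota_C\mathcal E)=\Wt(C)\,\PP(\mathcal E)\qquad\text{for every event }\mathcal E\subset\{y\text{ meets }C\}.
\end{equation}
The inserted steps are the first exits from the vertices of $C$, so the exit collection becomes $C\oplus\Ex(y)$. Conversely, if $C\leq S$, then $y$ goes once around $C$ when it first meets it, and this turn can be deleted. We check the rest of the claim in each model.

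\emph{Model (W).} No vertex of $C$ is visited before the moment of insertion, so none belongs to the current tree, and the turn does not stop the walk. In the modified walk, the last exits from the vertices of the original walk are unchanged. So insertion and deletion preserve the loop erasure, and hence the stopping rules of the later walks and the output $t$. The moment of insertion is a stopping time. From then on, the walk goes around $C$ with probability $\Wt(C)$, and given this, it continues with its original law. This proves \eqref{eq:ins}.

\emph{Model (F).} Let $Z_1,Z_2,\dots$ be the continuations, from their first visit to $B$, of the trajectories meeting $B$, by increasing label. Let $\Omega_n$ be the event that $s_A$ is the label of $Z_n$. These events form a partition. On $\Omega_n$, insertion and deletion act on the sequence $(Z_n,\dots,Z_1)$ and on nothing else.

An insertion in this sequence takes place in the $Z_j$ of largest index $j\leq n$ which meets $C$, at its first visit to $C$. Let $u$ be a vertex which lies outside $C$, or which was already visited by one of $Z_1,\dots,Z_n$. The insertion changes neither the label of the first trajectory visiting $u$, nor $F(u)$. On $\Omega_n$ this applies to all the vertices of $t\setminus\{r\}$, so $s_A$ and $t$ are preserved.

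If $C\leq S$, the deletion leaves the entries of $t$ in place, so $Z_1,\dots,Z_n$ still visit every vertex of $t\cap C$. The same observation shows that the deletion preserves $s_A$ and $t$. Now condition on the family stopped at $B$, and perform the independent walks $Z_n,\dots,Z_1$ in this order, before the others. The moment of insertion is a stopping time, and \eqref{eq:ins} follows as above for $\mathcal E\subset\Omega_n$. Summing over $n$ proves the claim.

\smallskip
Let $K=C_1\oplus\dots\oplus C_m$ be a heap supported in $B$. By Lemma \ref{lem:anch}(a), the map $\iota_K=\iota_{C_1}\circ\dots\circ\iota_{C_m}$ is defined whenever $K$ is anchored on $t$. It maps this event bijectively onto $\{K\text{ is anchored on }t,\ K\leq S\}$, it preserves $t$, and it multiplies probabilities by $\Wt(K)$. For $K$ anchored, Lemma \ref{lem:anch}(b) gives
\[
H_B(K\oplus S,t)=K\oplus H_B(S,t).
\]
So $\iota_K$ maps $\{K\text{ is anchored on }t,\ H_B(S,t)=\varnothing\}$ onto $\{H_B(S,t)=K\}$. Therefore, almost surely,
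\[
\PP\big(H_B(S,t)=K\mid t\big)=\Wt(K)\,\mathbf 1_{\{K\text{ is anchored on }t\}}\,\PP\big(H_B(S,t)=\varnothing\mid t\big).
\]
There are countably many $K$, and summing over them identifies the last factor as the normalizing constant.
\end{proof}

\subsection{Conclusion: end of the proof of Theorem \ref{theo:gen}}

Let $A$ be finite. By (i), $t$ has the same law in models (F) and (W). By Lemma \ref{lem:gibbs}, so does $(t,H_B(S,t))$ for every finite $B\supset A$. Letting $B\uparrow U$, so does $(t,H(S,t))$.

By Lemma \ref{lem:all}, the pair $(H(S,t)\oplus t,\,t)$ of model (F) is thus distributed as the exit collection and the output of a Wilson run. A run is recovered by reading its exit collection. Hence reading $H(S,t)\oplus t$ a.s.\ produces a run with the required law and with output $F_A$. Since $H(S,t)\leq S$, no step is used twice. This proves (ii).

It remains to prove the second assertion of (iii). Write $E=F\oplus\Sigma$. By Step 2, $\Sigma$ consists of infinite lists of independent steps with laws $P_{u,\cdot}$, and it is independent of $F$. Let Wilson's algorithm read $\Sigma$, with $A$ listing $U$. This gives a Wilson run, with exit collection $S'\oplus t'$, say.

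Every heap is anchored on the spanning forest $t'$. So the conditional law in Lemma \ref{lem:gibbs} does not depend on $t'$, and by Lemma \ref{lem:all}, $S'$ is independent of $t'$. It is also independent of $F$, which has the law of $t'$. Thus $(S'\oplus F,F)$ has the law of $(S'\oplus t',t')$. Reading $S'\oplus F$ gives the required run.\qed

\begin{rem}
In Theorem \ref{theo:gen}(i), each source may even be chosen after looking at the previous walks; for example, it may be any vertex not yet visited. To see this, let $F^\circ$ be an independent copy of Wilson's spanning forest, and write $Y\triangleright F^\circ$ for $F^\circ$ overwritten by the last exits of a $P$-walk $Y$ from $x$. Apply (i) to sources listing $U$, and then to the same sources preceded by $x$. This shows that $Y\triangleright F^\circ$ has the law of $F^\circ$, whatever $x$ is. By induction, $Y^1\triangleright(\cdots\triangleright(Y^n\triangleright F^\circ))$ has this law for adaptive sources too. If every vertex is eventually visited, this forest converges to $F$ as $n\to\infty$.
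\end{rem}

\section{Proof of Proposition \ref{pro:sharp}}

(a) Call the vertices $r,a,b$, and let $R$ be Wilson's root. Given $R$ and any output, the cycle of length two on the edge opposite to $R$ is erased with positive probability. If $T$ is the path $r-a-b$, then up to the cover time $X$ crosses $\{a,b\}$ once and never crosses $\{r,b\}$.

If $\PP(R=r)>0$, Wilson's algorithm has a positive probability of giving this tree while crossing $\{a,b\}$ at least three times. If $\PP(R=a)>0$, it has a positive probability of giving this tree while crossing $\{r,b\}$. So the coupling requires $R=b$ a.s. The tree $r-b-a$ requires $R=a$ a.s.\ in the same way, a contradiction.

\smallskip
(b) Let $K$ be the number of exits from $a$ in $W^1$. The walk $W^1$ leaves $b$ exactly $K-1$ times and $W^2=(b,a)$, so $K$ is also the number of exits from $b$ in $W$. Let $N_b$ be the number of entrances of $X$ into $b$ up to time $\tau_A$. Both $K$ and $N_b$ are geometric on $\{1,2,\dots\}$ with parameter $1/2$.

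The number of entrances into $b$ up to time $\sigma$ lies between $K$ and $N_b$, so the three numbers are a.s.\ equal. But on $\{\sigma<\tau_A\}$, the walk has a positive conditional probability of entering $b$ between $\sigma$ and $\tau_A$. Hence $\sigma=\tau_A$ a.s.

\smallskip
(c) Let $N_a$ be the number of entrances into $a$ during the first excursion, which ends at time $\tau_{(a)}$. It is also geometric with parameter $1/2$. The coupling would give $K\leq N_a$ and $K\leq N_b$, hence $N_a=K=N_b$ a.s. This fails when $X$ begins with $r,a,b,a,r$.

\smallskip
(d) With positive probability, the stopped walk is $r,a,r,b,a,x,r$. The path from $x$ to $r$ in $T$ is then $(x,a,r)$. The only segments which start at $x$ and end at their first visit to $r$ are $(x,r)$ and $(x,a,b,r)$. Neither has loop erasure $(x,a,r)$.\qed

\end{document}
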